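# A short proof of the hard-edge law and its finite-size correction for the Jacobi unitary ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno-Pozas, Morales-Jimenez and McKay proved a Bessel-determinant limit law for the extreme eigenvalues of the Jacobi unitary ensemble. They obtained its $1/n$ correction in special cases and conjectured it in general. We prove the limit law and the general correction together, using one change of polynomial basis and one Möbius substitution. No correction term has to be computed: the distribution is an even analytic function of $1/N$, where $N$ is a shifted matrix size. The same change of basis gives their exact Legendre formula and the formula for the limiting density.

## 1. Statements

Let $n\ge1$ and $a\ge0$ be integers, and let $b>-1$ be real. Let $\lambda$ be the smallest of $n$ points in $[0,1]$ with joint density proportional to

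$$
\prod_{k} t_k^{a}(1-t_k)^{b}\prod_{i<j}(t_i-t_j)^2. \tag{1}
$$

For integer $b$, this is the eigenvalue density of $(W_1+W_2)^{-1}W_1$, where $W_1,W_2$ are independent complex Wishart matrices with a common covariance and $n+a$, $n+b$ degrees of freedom. It is the starting point of [MMM], where $a=\alpha_1$ and $b=\alpha_2$.

We write $\det[\,\cdot\,]_k$ for a determinant indexed by $0\le i,j<k$. Empty determinants equal $1$. Put

$$
E(\xi)=\mathbb P(\lambda>\xi),\qquad m=n+b,\qquad N=n+\frac{a+b}{2},
$$

$$
F(x)=1-e^{-x}\det\big[I_{i-j}(2\sqrt x)\big]_a ,
$$

where the modified Bessel functions are given by $e^{s(z+1/z)}=\sum_{k\in\mathbb Z}I_k(2s)z^k$.

**Theorem 1.** *Fix $a$ and $b$. As $n\to\infty$, uniformly for $x$ in bounded subsets of $[0,\infty)$,*

$$
\mathbb P(n^2\lambda\le x)=F(x)+\frac{a+b}{n}\,xF'(x)+O(n^{-2}). \tag{2}
$$

*Moreover, there are functions $F_k$, independent of $n$, such that*

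$$
\mathbb P(N^2\lambda\le x)=F(x)+\sum_{k\ge1}\frac{F_k(x)}{N^{2k}}. \tag{3}
$$

*This series converges, and (3) is an equality, for every $n\ge1$ and every $0\le x<N^2$.*

Formula (2) contains the limit law [MMM, Theorem 2], the main finite-size result [MMM, Proposition 2], and its conjectured extension to all parameters [MMM, Conjecture 1].

We also prove the other theorem of that paper, and the expression for $F'$ which it quotes from [FH]. Neither is needed for Theorem 1.

**Theorem 2** ([MMM, Theorem 1]). *Let $b$ be an integer, and let $P_k$ be the Legendre polynomials. Let $W(y)$ be the determinant of order $a+b$ with rows*

$$
\big(P_{n+j}(y),\dots,P_{n+j}^{(a-1)}(y),\;P_{n+j}(1),\dots,P_{n+j}^{(b-1)}(1)\big),\qquad 0\le j<a+b,
$$

*where superscripts denote derivatives. Then $W(-1)\neq0$, and for $0\le\xi<1$,*

$$
E(\xi)=(1-\xi)^{(n+a)(n+b)}\;W\!\Big(-\frac{1+\xi}{1-\xi}\Big)\Big/W(-1).
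$$

**Proposition 3** ([FH]). $F'(x)=e^{-x}\det\big[I_{2+i-j}(2\sqrt x)\big]_a$.

The corresponding statements of [MMM] for the largest eigenvalue follow from the substitution $t\mapsto1-t$ in (1), which interchanges $a$ and $b$.

## 2. Earlier proofs and what is new

The law $F$ was found by Forrester and Hughes [FH] for the Laguerre ensemble. For the Jacobi ensemble the following results are known.

- Borodin and Forrester [BF] obtained the limit for all Dyson indices $\beta$, using Kaneko's integral and hypergeometric series in Jack polynomials.
- The proof in [MMM] starts from Theorem 2. Both determinants there degenerate as $n\to\infty$, which forces a long sequence of row reductions. It reaches (2) for $a\le1$, and for $a=2$, $b\le2$.
- Forrester and Li [FL] obtained the general $1/n$ correction to the correlation kernel through Pólya ensembles and Mellin transforms. They showed that scaling by $N$ removes it; see [B] for the Laguerre analogue. To deduce (2) by this route, one passes to Fredholm determinants and identifies the limiting one with $1-F$.
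- Winn [W] proved the analogue of (2) for all $\beta>0$. He used Kaneko's integral, a multivariate Pfaff transformation, and a two-term asymptotic theorem for the multivariate ${}_2F_1$.
- Forrester, Rahman and Shen [FRS] recently obtained expansions in even inverse powers of the shifted size, for correlation functions and gap generating functions at all even $\beta$. At $\beta=2$ they give the first two corrections explicitly.

These works cover other values of $\beta$, or noninteger $a$, which are not treated here.

**The contribution is the proof.** Sections 3 and 4 derive Theorem 1 from (1) using block-triangular determinants, integration by parts, a change of variables on the circle, and Taylor's theorem. They use no correlation kernels, Fredholm determinants, symmetric functions, Selberg integrals, differential equations, or asymptotics of orthogonal polynomials. No result from the references is assumed. The convergence of (3) for all $x<N^2$ is a by-product that I have not seen stated elsewhere.

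The intermediate identities have known antecedents. The lemma below is a form of Christoffel's formula [S, §2.5], and the polynomials fed into it come from Rodrigues' formula. Toeplitz formulas of the type (6) appear in [FW, §3.3], [F, §2.4] and [BCMS]. Identity (8) is a special case of Euler's transformation for the ${}_2F_1$ of matrix argument. My account of [FRS] rests on its stated results, and I have not compared its proofs with mine. I claim no priority for evenness in $N$, or for the idea of deriving it from a symmetry.

## 3. Two elementary identities

For a compactly supported complex measure $\mu$ on $\mathbb C$, Heine's identity states that

$$
\det\Big[\int \bar z^{\,i}z^{j}\,d\mu\Big]_k=\frac1{k!}\int\prod_{i<j}|z_i-z_j|^2\,d\mu(z_1)\cdots d\mu(z_k). \tag{4}
$$

To prove it, write the product as a Vandermonde determinant times its conjugate, expand both, and integrate term by term.

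**Lemma.** *Let $\ell_0,\dots,\ell_{n-1}$ and $e_0,\dots,e_{k-1}$ be linear functionals on polynomials. Suppose that*

- *$Q$ is monic of degree $k$, and every $e_i$ vanishes on all multiples of $Q$;*
- *for $0\le j<k$, $R_j$ has degree $n+j$ and leading coefficient $\kappa_j$, and every $\ell_i$ vanishes on $R_j$.*

*Then*

$$
\det[e_i(t^j)]_k\,\det[\ell_i(t^jQ)]_n=(-1)^{nk}\det[\ell_i(t^j)]_n\,\det[e_i(R_j)/\kappa_j]_k. \tag{5}
$$

*Proof.* Each of the lists

$$
(1,\dots,t^{k-1},\,Q,\dots,t^{n-1}Q),\qquad (1,\dots,t^{n-1},\,R_0/\kappa_0,\dots,R_{k-1}/\kappa_{k-1})
$$

consists of monic polynomials of degrees $0,\dots,n+k-1$. They therefore differ by a unitriangular change of basis. Applying the $n+k$ functionals to the two lists gives matrices with equal determinants. Each matrix has a zero block, and the two determinants are the two sides of (5). ∎

## 4. Proof of Theorem 1

Write $[t^k]$ for the coefficient of $t^k$, and $(c)_k=c(c+1)\cdots(c+k-1)$. For a Laurent series $\varphi=\sum_k\varphi_kz^k$, let

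$$
D[\varphi]=\det[\varphi_{i-j}]_a .
$$

Replacing $z$ by $cz$, with $c\ne0$, conjugates this matrix by a diagonal one. Replacing $z$ by $1/z$ transposes it. Neither operation changes $D$.

For $p,q\in\mathbb C$ and $|r|<1$, define

$$
\Psi(p,q;r)=(1-r^2)^{pq}\,D\big[(1-rz)^p(1-r/z)^q\big],
$$

using principal branches and the Laurent expansion on $|z|=1$. This function is holomorphic, symmetric in $p,q$, and even in $r$.

### Step 1. An exact formula

We claim that

$$
E(r^2)=\Psi(m,n;r)\qquad(0\le r<1). \tag{6}
$$

Let $\xi=r^2$ and $w(t)=(1-t)^b$. We apply the lemma with $k=a$, $Q=t^a$, and

$$
\ell_i(f)=\int_\xi^1t^if w\,dt,\qquad e_i(f)=[t^i](fw),\qquad R_j=\frac1w\,\frac{d^n}{dt^n}\Big(t^j(t-\xi)^n(1-t)^m\Big).
$$

The $e_i$ vanish on multiples of $t^a$, and $\det[e_i(t^j)]_a=1$.

Expanding $t^j(t-\xi)^n$ in powers of $1-t$ shows that $R_j$ is a polynomial of degree $n+j$, with $\kappa_j=(-1)^n(m+j+1)_n$. Integration by parts gives $\ell_i(R_j)=0$ for $i<n$. The boundary terms vanish at $\xi$ because of the factor $(t-\xi)^n$, and at $1$ because $m>n-1$. Finally, differentiating the Taylor series gives

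$$
e_i(R_j)=(i+1)_n\,[t^{i-j}]\Big((1-t)^m(1-\xi/t)^n\Big).
$$

With $H_c(\xi)=\det[\ell_i(t^{c+j})]_n$, identity (5) now reads

$$
H_a(\xi)=C\,H_0(\xi)\,D\big[(1-t)^m(1-\xi/t)^n\big],\qquad C=\prod_{j<a}\frac{(j+1)_n}{(m+j+1)_n}. \tag{7}
$$

By (1) and (4), $E(\xi)=H_a(\xi)/H_a(0)$. Substituting $1-t=(1-\xi)u$ in the multiple integral (4) gives $H_0(\xi)=(1-\xi)^{mn}H_0(0)$. At $\xi=0$ the Toeplitz matrix in (7) is unitriangular. Dividing (7) by its value at $\xi=0$ and putting $t=rz$ proves (6) for $r>0$. At $r=0$, both sides of (6) equal $1$.

### Step 2. A symmetry

We claim that

$$
\Psi(p,q;r)=\Psi(-a-p,\,-a-q;\,r). \tag{8}
$$

By analyticity we may take $r$ real. By (4),

$$
D[\varphi]=\frac1{a!}\int_{|z_1|=\dots=|z_a|=1}\ \prod_{i<j}|z_i-z_j|^2\prod_i\varphi(z_i)\frac{|dz_i|}{2\pi}.
$$

In each variable substitute $z=(r-u)/(1-ru)$, a bijection of the unit circle. With $J(u)=(1-r^2)/|1-ru|^2$, we have

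$$
1-rz=\frac{1-r^2}{1-ru},\qquad |z_i-z_j|^2=J(u_i)J(u_j)\,|u_i-u_j|^2,\qquad |dz|=J(u)\,|du|.
$$

Each variable thus acquires a factor $J(u)^a$. Since $1/z=\bar z$ on the circle, the function $\varphi=(1-rz)^p(1-r/z)^q$ is replaced by

$$
(1-r^2)^{p+q+a}\,(1-ru)^{-a-p}\,(1-r/u)^{-a-q}.
$$

All the bases have positive real part, so the principal branches are consistent. As $pq+a(p+q+a)=(a+p)(a+q)$, this proves (8).

### Step 3. Conclusion

Set

$$
\Phi(h,s)=\Psi(p,q;sh),\qquad\text{where}\quad p=\frac1h+\frac{b-a}2,\quad q=\frac1h-\frac{a+b}2 .
$$

At $h=1/N$ we have $(p,q)=(m,n)$. So (6) gives

$$
\mathbb P(N^2\lambda>x)=\Phi(1/N,\sqrt x)\qquad(0\le x<N^2).
$$

*$\Phi$ is even in $h$.* Replacing $h$ by $-h$ sends $(p,q;r)$ to $(-a-q,-a-p;-r)$. This preserves $\Psi$, by (8) and the two symmetries noted after its definition.

*$\Phi$ is holomorphic on $\{(h,s)\in\mathbb C^2:|sh|<1\}$, including $h=0$.* The function $L(y)=y^{-1}\log(1-y)$ is holomorphic for $|y|<1$, and $L(0)=-1$. The logarithms of the three powers in the definition of $\Psi$ are

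$$
(hp)(hq)\,s^2L(s^2h^2),\qquad (hp)\,sz\,L(shz),\qquad (hq)\,\frac sz\,L(sh/z).
$$

Here $hp$ and $hq$ are polynomials in $h$ that equal $1$ at $h=0$. The Laurent coefficients are integrals over $|z|=1$, so they too are holomorphic in $(h,s)$. This proves the assertion, and also shows that

$$
\Phi(0,s)=e^{-s^2}D\big[e^{-s(z+1/z)}\big]=e^{-s^2}D\big[e^{s(z+1/z)}\big]=1-F(s^2).
$$

This function is entire and even in $s$, so $F$ is entire.

The Taylor series of $\Phi(h,\sqrt x)$ in $h$ therefore contains only even powers, and it converges when $|h|\sqrt x<1$. At $h=1/N$ it gives (3).

For any $X>0$, the function $\Phi$ is bounded on the compact set $|s|\le\sqrt X$, $|h|\le 1/(2\sqrt X)$. Cauchy's estimates then give $\mathbb P(N^2\lambda\le x)=F(x)+O(N^{-2})$, uniformly for $0\le x\le X$. Since $N^2/n^2=1+(a+b)/n+O(n^{-2})$, we conclude that

$$
\mathbb P(n^2\lambda\le x)=F\Big(\frac{N^2}{n^2}x\Big)+O(n^{-2})=F(x)+\frac{a+b}{n}\,xF'(x)+O(n^{-2}),
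$$

uniformly for bounded $x$. ∎

## 5. Proof of Theorem 2

In this section $\propto$ means equality up to a factor independent of $\xi$. Put $y=-(1+\xi)/(1-\xi)$ and $Q(u)=(u-y)^a(u-1)^b$. The substitution

$$
t=\tfrac12(1-\xi)(u-y),\qquad\text{equivalently}\qquad 1-t=\tfrac12(1-\xi)(1-u),
$$

maps $[-1,1]$ onto $[\xi,1]$. So (1) and (4) give

$$
E(\xi)\propto(1-\xi)^{n(n+a+b)}\det[\ell_i(u^jQ)]_n,\qquad\text{where now}\quad \ell_i(f)=\int_{-1}^1u^if\,du .
$$

Apply the lemma with $k=a+b$ and $R_j=P_{n+j}$, taking for the $e_i$ the functionals

$$
f(y),\dots,f^{(a-1)}(y),\;f(1),\dots,f^{(b-1)}(1).
$$

We have $\ell_i(R_j)=0$ by orthogonality, and the right side of (5) is $\propto W(y)$.

To compute $\det[e_i(u^j)]_{a+b}$, pass to the monic basis consisting of $(u-y)^j$ for $j<a$, followed by $(u-y)^a(u-1)^j$ for $j<b$. The matrix becomes triangular, with diagonal entries $j!$ and $j!(1-y)^a$ respectively. Its determinant is a nonzero constant times $(1-\xi)^{-ab}$, because $1-y=2/(1-\xi)$. Hence

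$$
E(\xi)\propto(1-\xi)^{(n+a)(n+b)}\,W(y).
$$

The condition $E(0)=1$ shows that $W(-1)\ne0$ and fixes the constant. ∎

## 6. Proof of Proposition 3

Return to the notation of Step 1, with $0<\xi<1$. By row operations, we may replace $t^i$ by $(t-\xi)^i$ in the definition of $\ell_i$ without changing $H_c$. Then $\partial_\xi\ell_i=-i\,\ell_{i-1}$ for $i\ge1$. So when $H_c$ is differentiated row by row, only row $0$ contributes. Thus $H_c'$ is the same determinant with $\ell_0$ replaced by $f\mapsto-f(\xi)w(\xi)$.

Apply the lemma to these new functionals, with the same $e_i$ and $Q=t^a$, and with

$$
R_j^*=\frac{g_j}{(t-\xi)\,w},\qquad g_j=\frac{d^{n-1}}{dt^{n-1}}\Big(t^j(t-\xi)^{n+1}(1-t)^{m-1}\Big).
$$

As in Step 1, $g_j/w$ is a polynomial of degree $n+j+1$, with leading coefficient $(-1)^{n-1}(m+j+2)_{n-1}$. It is divisible by $(t-\xi)^2$, so $R_j^*$ is a polynomial of degree $n+j$ that vanishes at $\xi$. For $1\le i<n$, integration by parts gives

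$$
\ell_i(R_j^*)=\int_\xi^1(t-\xi)^{i-1}g_j\,dt=0 .
$$

So the lemma applies. Multiplication by $1/(t-\xi)$ acts triangularly on Taylor coefficients at $0$, with diagonal entries $-1/\xi$. Also,

$$
[t^i]g_j=(i+1)_{n-1}\,[t^{i-j}]\Big(t^2(1-t)^{m-1}(1-\xi/t)^{n+1}\Big).
$$

Hence (5) becomes

$$
H_a'(\xi)=C^*H_0'(\xi)\,\xi^{-a}D\big[t^2(1-t)^{m-1}(1-\xi/t)^{n+1}\big],
$$

where

$$
C^*=\prod_{j<a}\frac{(j+1)_{n-1}}{(m+j+2)_{n-1}}=C\,\frac{(m+1)_a}{(n)_a}.
$$

Divide by $H_a(0)=CH_0(0)$ and put $t=rz$, $\xi=r^2$. This gives

$$
-E'(r^2)=mn\,\frac{(m+1)_a}{(n)_a}\,(1-r^2)^{mn-1}\,D\big[z^2(1-rz)^{m-1}(1-r/z)^{n+1}\big].
$$

Now take $r=\sqrt x/n$. The density $-n^{-2}E'(x/n^2)$ of $n^2\lambda$ converges, uniformly for bounded $x>0$, to

$$
e^{-x}D\big[z^2e^{-\sqrt x\,(z+1/z)}\big]=e^{-x}\det\big[I_{2+i-j}(2\sqrt x)\big]_a .
$$

The equality follows on replacing $z$ by $-1/z$. Integrating from $0$ to $x$ and comparing with (2) identifies this limit as $F'(x)$. ∎
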